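# A short proof of existence and of the many-particle limit for a degenerate second order traffic model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mazzoleni, Radici and Riva introduced a follow-the-leader model whose inertia vanishes at high density. They proved existence of solutions, a many-particle limit and a vanishing-inertia limit. We give short, self-contained proofs of all three theorems. Existence follows from one mean value formula. The two limits follow together from the chain rule, with no Lipschitz assumption on the drift. In a separate last section we prove the authors' conjecture that the limit moments have the form $\rho u$ and $\rho u^2$.

## 1. The model and the statements

Fix $T,\varepsilon,\gamma>0$ and $N\ge1$. Let $F\ge0$ be continuous on $[0,T]\times\mathbb R$. Let $\zeta,\vartheta\ge0$ be continuous on $[0,\infty)$ and vanish exactly on $[\bar\rho_\zeta,\infty)$ and $[\bar\rho_\vartheta,\infty)$ respectively, where $0<\bar\rho_\zeta\le\bar\rho_\vartheta$. The leader $x_N$ is a given continuous nondecreasing function on $[0,T]$. The model of [MRR] is

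$$
\varepsilon\zeta(\rho_i)\ddot x_i+\gamma\dot x_i=\vartheta(\rho_i)F(t,x_i),\qquad \rho_i=\frac1{Nd_i},\quad d_i=x_{i+1}-x_i,\qquad 0\le i<N. \tag{1}
$$

The two density thresholds correspond to the gaps

$$
\ell=\frac1{N\bar\rho_\vartheta}\ \le\ L=\frac1{N\bar\rho_\zeta}.
$$

We are given initial positions $x_i^0$, with $x_N^0=x_N(0)$, whose gaps satisfy $d_i^0\ge\ell$. If $d_i^0>L$, we are also given a velocity $v_i^0\ge0$. Otherwise no velocity is prescribed, and we put $v_i^0=0$ as a notation.

A **solution** is a family of nondecreasing Lipschitz functions $x_0,\dots,x_{N-1}$ on $[0,T]$ with $x_i(0)=x_i^0$ and the following properties.

- **(a)** $d_i\ge\ell$ on $[0,T]$.
- **(b)** On $\{d_i>L\}$, the function $x_i$ is $C^2$ and solves (1). If this set contains $0$, then $\dot x_i(0)=v_i^0$.
- **(c)** On $\{d_i<L\}\cup\operatorname{int}\{d_i=L\}$, the function $x_i$ is $C^1$ and $\gamma\dot x_i=\vartheta(\rho_i)F(t,x_i)$.

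Interiors are relative to $[0,T]$. This is [MRR, Definition 2.1], written in terms of gaps.

**Theorem 1 (existence).** *There is a solution such that, almost everywhere,*

$$
0\le\dot x_i\le\max(v_i^0,K),\qquad K=\frac{\max\vartheta}{\gamma}\ \max_{[0,T]\times[x_0^0,x_N(T)]}F. \tag{2}
$$

*If $F>0$ and $x_N$ is strictly increasing, then every $x_i$ is strictly increasing.*

For the limit $N\to\infty$ we fix $T,\gamma,F,\zeta,\vartheta$ and assume the following. The dependence of the cars and their data on $N$ is not displayed.

- **(H1)** $F>0$, and $\zeta=\vartheta$ is Lipschitz near $\bar\rho:=\bar\rho_\zeta=\bar\rho_\vartheta$. The leader is $C^1$ on $[0,T]$, with $\dot x_N>0$ on $(0,T]$.
- **(H2)** There are constants $A,B,C$, independent of $N$, with $A\le x_0^0$, $x_N(T)\le B$, $v_i^0\le C$ and $\dot x_N\le C$.

Given a solution, define on each cell $x_i(t)\le y<x_{i+1}(t)$

$$
\rho^N=\rho_i,\qquad u^N=\dot x_i,\qquad w^N=\dot x_i+\frac{y-x_i}{d_i}(\dot x_{i+1}-\dot x_i),
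$$

and extend these functions of $(t,y)$ by zero. Put

$$
e_1^N=\rho^Nu^N,\qquad e_2^N=\rho^Nu^Nw^N,\qquad \lambda^N=e_1^N/\vartheta(\rho^N).
$$

The lemma in Section 4 shows that the velocities exist at all times and that $\lambda^N$ is well defined for $t>0$. Double integrals are over $(0,T)\times\mathbb R$.

**Theorem 2 (many-particle and vanishing-inertia limits).** *Assume (H1) and (H2). For each $N$ take any solution with inertia parameter $\varepsilon_N>0$, and suppose $\varepsilon_N\to\varepsilon\in[0,\infty)$. Then, along a subsequence,*

- *$x_0\to\underline x$ and $x_N\to\overline x$ uniformly on $[0,T]$;*
- *$(\rho^N(0),e_1^N(0))\overset{\ast}{\rightharpoonup}(\rho^0,e_1^0)$ in $L^\infty(\mathbb R)$;*
- *$(\rho^N,u^N,e_1^N,e_2^N)\overset{\ast}{\rightharpoonup}(\rho,u,e_1,e_2)$ in $L^\infty((0,T)\times\mathbb R)$;*
- *$\lambda^N\,dt\,dy\overset{\ast}{\rightharpoonup}\lambda$ as Radon measures on $[0,T]\times\mathbb R$.*

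*The weak limits are nonnegative and compactly supported, and $\rho^0,\rho\le\bar\rho$. The supports of $\rho,e_1,e_2,\lambda$ lie in $\{\underline x(t)\le y\le\overline x(t)\}$. For every $\varphi\in C^1([0,T]\times\mathbb R)$ with $\varphi(T,\cdot)=0$,*

$$
\iint(\rho\varphi_t+e_1\varphi_y)=-\int\rho^0\varphi(0,\cdot), \tag{3}
$$

$$
\varepsilon\iint(e_1\varphi_t+e_2\varphi_y)-\gamma\int\varphi\,d\lambda=-\varepsilon\int e_1^0\varphi(0,\cdot)-\iint\rho F\varphi. \tag{4}
$$

*If $\varepsilon=0$, then $\lambda=\gamma^{-1}\rho F\,dt\,dy$ on all of $[0,T]\times\mathbb R$.*

**Theorem 3 (form of the moments).** *Suppose $\varepsilon>0$ in Theorem 2. Then, along the same subsequence, $u^N\to u$ almost everywhere on $\{\rho>0\}$. Moreover, $e_1=\rho u$ and $e_2=\rho u^2$.*

## 2. Previous results and what is new

Theorem 1 is [MRR, Theorem 2.4]. The cases $\varepsilon_N\equiv\varepsilon$ and $\varepsilon_N\to0$ of Theorem 2 give [MRR, Theorems 2.11 and 2.14], which also assume that $F$ is uniformly Lipschitz in space. I know of no other proofs of these results. The recent papers [CGHS, CDR, P] treat related but different models.

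The proofs below are simpler in three ways.

1. **Existence is global from the start.** In [MRR] the cars are constructed one at a time. Each requires a local approximate solution, a uniform lower bound on its lifespan, and a continuation and gluing argument for the degenerate equation. The gap bound (a) needs its own passage to the limit. We allow the approximate cars to cross, so one application of Peano's theorem gives all of them on $[0,T]$. The gap bound is then read off from the limit equation.

2. **One formula replaces the three ODE lemmas** [MRR, Lemmas 4.1–4.3]. In particular, we obtain the first order equation by applying formula (5) on a shrinking interval. No approximate-identity lemma or test functions are needed there.

3. **No remainder is computed in the many-particle limit.** In [MRR, Lemma 6.2 and Propositions 6.3–6.6], explicit remainders are derived and estimated using moving-boundary differentiation, integration by parts, Taylor expansion and summation by parts. We use the chain rule twice: along the cars for mass, and along interpolated cars for momentum. This covers both limits at once and needs only continuity of $F$.

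Theorem 3 is new. The identities $e_k=\rho u^k$ are the first conjecture of [MRR, Remark 2.13]. The second conjecture there, on the density of $\lambda$, is not addressed.

From [MRR] I keep the idea of adding a small constant to the inertia, the integrating factor, the arguments for strict monotonicity and for excluding a first contact, and the mass bound on $\lambda^N$. All are proved here. Lagrangian coordinates and the comparison of $\rho^N$ with the empirical measure are familiar from Di Francesco and Rosini [DR]. Section 6 uses the classical idea that derivatives of uniformly semiconcave functions pass to the limit.

Besides elementary analysis, we use only the Arzelà–Ascoli theorem, weak-$\ast$ compactness, Rademacher's theorem (for Theorem 3), and Peano's theorem in its global form [H, Chapters II–III]: *if $G$ is continuous on $[0,T]\times\mathbb R^k$ and $|G(t,z)|\le c(1+|z|)$, then $\dot z=G(t,z)$ has a $C^1$ solution on $[0,T]$ for every initial value.*

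## 3. Proof of Theorem 1

**A mean value formula.** Let $m\dot v+v=f$ on $[s,t]$, where $s<t$, $v$ is $C^1$, and $m>0$ is continuous. Then for some $\xi\in(s,t)$,

$$
v(t)=q\,v(s)+(1-q)f(\xi),\qquad q=\exp\Big(-\int_s^t\frac1m\Big)\in(0,1). \tag{5}
$$

Indeed, $E(r)=\exp(-\int_r^t1/m)$ satisfies $(Ev)'=E'f$ and $E'>0$. So (5) is Cauchy's mean value theorem for $Ev$ and $E$.

**Approximation.** Replace $\rho_i$ by $1/(N\max(d_i,\ell))$. Replace $F(t,y)$ by its value at the point of $[x_0^0,x_N(T)]$ nearest to $y$. These changes have no effect on nondecreasing trajectories that start at $x^0$ and satisfy (a), so it suffices to solve the modified problem. Now

$$
m_i=\frac\varepsilon\gamma\zeta(\rho_i),\qquad f_i=\frac1\gamma\vartheta(\rho_i)F(t,x_i)
$$

are bounded continuous functions of $(t,x)$ on all of $[0,T]\times\mathbb R^N$. They satisfy

$$
0\le f_i\le K,\qquad m_i=0\iff d_i\le L,\qquad f_i=0\ \text{ if }d_i\le\ell.
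$$

By Peano's theorem, applied to $(x,\dot x)$, the system

$$
\Big(m_i+\frac1n\Big)\ddot x_i+\dot x_i=f_i,\qquad x_i(0)=x_i^0,\quad \dot x_i(0)=v_i^0,\qquad 0\le i<N,
$$

has a solution $x^n$ on $[0,T]$. By (5) with $s=0$, it satisfies (2). Hence a subsequence converges uniformly to a Lipschitz function $x$ that satisfies (2) and has the right initial positions. The coefficients

$$
m_i^n(t)=m_i(t,x^n(t))+\frac1n,\qquad f_i^n(t)=f_i(t,x^n(t))
$$

converge uniformly to $m_i(t):=m_i(t,x(t))$ and $f_i(t):=f_i(t,x(t))$. From now on $d_i$ denotes the gap of the limit $x$.

**Proof of (b).** Suppose $d_i>L$ on an interval $[a,b]$. There $m_i^n$ stays bounded away from zero, so

$$
\ddot x_i^n=(f_i^n-\dot x_i^n)/m_i^n
$$

is uniformly bounded. By Arzelà–Ascoli, a subsequence of $\dot x_i^n$ converges uniformly on $[a,b]$. By the displayed equation, so does $\ddot x_i^n$. Thus $x_i^n\to x_i$ in $C^2([a,b])$ along this subsequence. This gives (b), including the initial velocity.

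**Proof of (c).** Suppose $d_i\le L$ on an interval $[a,b]$. Then $h_n:=(\max_{[a,b]}m_i^n)^{1/2}\to0$. Fix $t\in(a,b]$ and, for large $n$, apply (5) to $\dot x_i^n$ on $[t-h_n,t]$. Here $q\le e^{-1/h_n}\to0$ and $\xi\to t$, so $\dot x_i^n(t)\to f_i(t)$. By bounded convergence,

$$
x_i(t)=x_i(a)+\int_a^tf_i(r)\,dr\qquad(a\le t\le b). \tag{6}
$$

This gives (c).

**Proof of (a).** Suppose $d_i(b)<\ell$, and let $a$ be the last time before $b$ with $d_i(a)=\ell$. On $[a,b]$ we have $d_i\le\ell\le L$ and $f_i=0$, so $x_i$ is constant by (6). Since $x_{i+1}$ is nondecreasing, $d_i(b)\ge d_i(a)=\ell$, a contradiction.

**Strict monotonicity.** Suppose that $F>0$, that $x_{i+1}$ is strictly increasing, and that $x_i$ is constant on an open interval. Then $d_i$ is strictly increasing there, so $d_i\notin\{\ell,L\}$ at some point of the interval. At that point $f_i>0$, while (b) or (c) gives $f_i=0$. This contradiction and downward induction on $i$ finish the proof. ∎

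## 4. Cars do not touch at positive times

The following lemma allows us to divide (1) by $\vartheta(\rho_i)$.

**Lemma.** *Under (H1), every solution is $C^1$ on $[0,T]$ and satisfies (2). On $(0,T]$ we have $d_i>\ell$ and $\dot x_i>0$. In particular, (1) holds classically on $(0,T]$.*

**Proof.** Here $L=\ell$. By downward induction, assume that $x_{i+1}$ is $C^1$ on $[0,T]$ with $\dot x_{i+1}>0$ on $(0,T]$.

On the relatively open set $U=\{d_i>\ell\}$, the velocity $v=\dot x_i$ is bounded, nonnegative and solves $m_i\dot v+v=f_i$. The set $U$ is dense, because on an open interval where $d_i=\ell$, (c) would give $\dot x_{i+1}=\dot x_i=0$.

If $b\notin U$, then $f_i(b)=0$. Also $m_i(r)=O(|r-b|)$, since $\rho_i$ is Lipschitz and $\zeta$ is Lipschitz near $\bar\rho$. Therefore $q\to0$ in (5) when one endpoint tends to $b$ and the other is fixed.

Suppose that $a<b$, $[a,b)\subset U$ and $b\notin U$. For each $s\in[a,b)$, formula (5) gives

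$$
\limsup_{t\uparrow b}v(t)\le\max_{[s,b]}f_i.
$$

Letting $s\uparrow b$ shows that $v(t)\to0$ as $t\uparrow b$. Hence $\dot d_i=\dot x_{i+1}-v>0$ just before $b$. This is impossible, since there $d_i>\ell=d_i(b)$. So $a\in U$ implies $[a,T]\subset U$, and by density $(0,T]\subset U$.

Formula (5) with $s=t/2$ now gives $v(t)>0$ for $t>0$. If $0\in U$, then $x_i$ is $C^2$ on $[0,T]$, and (5) with $s=0$ gives (2). If $0\notin U$, letting $s\downarrow0$ in (5) gives $v(t)\le\max_{[0,t]}f_i$. This proves (2) and $v(0+)=0$, so $x_i$ is $C^1$ on $[0,T]$. ∎

## 5. Proof of Theorem 2

Put $Q=[0,T]\times[A,B]$ and $v_i=\dot x_i$. By the lemma and (H2), all cars stay in $[A,B]$, and $0\le v_i\le V$ for $0\le i\le N$, with $V$ independent of $N$. Hence

$$
0\le\rho^N\le\bar\rho,\qquad 0\le u^N,w^N\le V,\qquad 0\le e_k^N\le V^k\rho^N. \tag{7}
$$

**Interpolated cars.** For $\sigma\in[0,1)$ let

$$
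X_i(t,\sigma)=(1-\sigma)x_i(t)+\sigma x_{i+1}(t).
$$

Write $\langle\,\cdot\,\rangle=\frac1N\sum_{i=0}^{N-1}\int_0^1\cdot\;d\sigma$ for the average over $(i,\sigma)$, and omit the argument $t$. The substitution $y=X_i$ turns $\rho^Ndy$ into $d\sigma/N$ on the $i$-th cell. Thus

$$
\int\rho^Ng\,dy=\langle g(X_i)\rangle,\qquad u^N(X_i)=v_i,\qquad w^N(X_i)=\dot X_i. \tag{8}
$$

The gaps add up to at most $B-A$, so $\langle|X_i-x_i|\rangle\le(B-A)/N$. If $g$ is continuous on $Q$ and $\eta>0$, uniform continuity gives a constant $C_\eta$ with $|g(t,y)-g(t,z)|\le\eta+C_\eta|y-z|$ on $Q$. Consequently

$$
\sup_{0\le t\le T}\ \langle|g(X_i)-g(x_i)|\rangle\to0\qquad\text{for every }g\in C(Q). \tag{9}
$$

Let $\varphi\in C^1([0,T]\times\mathbb R)$, with no condition at time $T$.

**Mass.** The chain rule along the cars gives

$$
\frac d{dt}\langle\varphi(x_i)\rangle=\langle\varphi_t(x_i)+v_i\varphi_y(x_i)\rangle.
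$$

Integrate in time, replace $x_i$ by $X_i$ using (9), and apply (8). We get

$$
\Big[\int\rho^N\varphi\,dy\Big]_0^T=\iint(\rho^N\varphi_t+e_1^N\varphi_y)+o(1). \tag{10}
$$

**Momentum.** By the lemma, for $t>0$,

$$
\varepsilon_N\dot v_i=F(x_i)-\gamma v_i/\vartheta(\rho_i). \tag{11}
$$

The chain rule along the interpolated cars, followed by (8) and (11), gives

$$
\begin{aligned}
\varepsilon_N\frac d{dt}\langle v_i\varphi(X_i)\rangle
&=\varepsilon_N\langle v_i\varphi_t(X_i)+v_i\dot X_i\varphi_y(X_i)\rangle+\langle\varepsilon_N\dot v_i\,\varphi(X_i)\rangle\\
&=\varepsilon_N\int(e_1^N\varphi_t+e_2^N\varphi_y)\,dy+\langle F(x_i)\varphi(X_i)\rangle-\gamma\int\lambda^N\varphi\,dy.
\end{aligned}
$$

First take $\varphi=1$, integrate over $[\tau,T]$ and let $\tau\downarrow0$. Since $\lambda^N\ge0$,

$$
\gamma\|\lambda^N\|_{L^1}\le T\max_QF+\varepsilon_NV. \tag{12}
$$

We may therefore integrate over $[0,T]$ for every $\varphi$. Replacing $F(x_i)$ by $F(X_i)$ using (9), we get

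$$
\varepsilon_N\Big[\int e_1^N\varphi\,dy\Big]_0^T=\varepsilon_N\iint(e_1^N\varphi_t+e_2^N\varphi_y)+\iint(\rho^NF-\gamma\lambda^N)\varphi+o(1). \tag{13}
$$

**The limit.** The bounds (7) and (12), weak-$\ast$ compactness and Arzelà–Ascoli give a subsequence with all the stated convergences. Nonnegativity and the bound $\bar\rho$ pass to weak limits. The support statements hold because all the approximations vanish outside $x_0(t)\le y\le x_N(t)$, and these two curves converge uniformly.

When $\varphi(T,\cdot)=0$, the limits of (10) and (13) are (3) and (4). When $\varepsilon=0$, every term of (13) containing $\varepsilon_N$ tends to zero by (7). Then $\gamma\int\varphi\,d\lambda=\iint\rho F\varphi$ for every $C^1$ function $\varphi$, which identifies $\lambda$. ∎

This completes the proof of the three theorems of [MRR].

## 6. Proof of Theorem 3

We work along the subsequence of Theorem 2. Define

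$$
M^N(t,y)=\int_{-\infty}^y\rho^N(t,z)\,dz=\langle\mathbf 1_{\{X_i\le y\}}\rangle,
\qquad\text{so that}\qquad M^N(t,x_i(t))=\frac iN.
$$

This function is $\bar\rho$-Lipschitz in $y$. Since $0\le\dot X_i\le V$, for $h>0$ we have

$$
M^N(t,y-Vh)\le M^N(t+h,y)\le M^N(t,y),
$$

so it is $\bar\rho V$-Lipschitz in $t$. Any uniform subsequential limit $M$ satisfies $M_y=\rho$ and vanishes for $y\le A$. These conditions determine $M$, so $M^N\to M$ uniformly.

By Rademacher's theorem, at almost every point of $\{\rho>0\}$ the function $M$ is differentiable with $M_y>0$. Fix such a point $(t,y)$, with $0<t<T$, and put

$$
\mu=M(t,y),\qquad c=-\frac{M_t(t,y)}{M_y(t,y)}.
$$

The function $M(t,\cdot)$ is nondecreasing with values in $[0,1]$. Hence $0<\mu<1$, and $y$ is the only point where it equals $\mu$.

For large $N$, the point $y$ lies in a cell $[x_i(t),x_{i+1}(t))$ with $i=i_N$ and $i_N/N\to\mu$. In particular, $i+1<N$. Let $z_N$ be either $x_i$ or $x_{i+1}$. We claim that $\dot z_N(t)\to c$.

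Every subsequence has a further subsequence along which $z_N$ converges uniformly to a Lipschitz function $z$ and $\dot z_N(t)$ converges to a number $p$. Then $M(r,z(r))=\mu$ for all $r$. So $z(t)=y$, and differentiability of $M$ gives

$$
0=M_t(t,y)\,h+M_y(t,y)\,\big(z(t+h)-z(t)\big)+o(h).
$$

Thus $\dot z(t)=c$.

On the other hand, (11) and $\varepsilon>0$ give $\ddot z_N\le\max_QF/\varepsilon_N\le D$ on $(0,T]$, with $D$ independent of $N$. Taylor's inequality for $z_N$ passes to the limit and gives

$$
z(t+h)\le z(t)+ph+\tfrac12Dh^2
$$

for small $h$ of either sign. This forces $p=\dot z(t)=c$, which proves the claim.

Both $u^N(t,y)$ and $w^N(t,y)$ are convex combinations of $v_i(t)$ and $v_{i+1}(t)$, so both tend to $c$. Hence $u^N\to c$ and $u^Nw^N\to c^2$ almost everywhere on $\{\rho>0\}$. By bounded convergence, they also converge in $L^1$ of this set, which has finite measure. Since $\rho^N\overset{\ast}{\rightharpoonup}\rho$, we obtain there

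$$
u=c,\qquad e_1=\rho u,\qquad e_2=\rho u^2.
$$

Finally, (7) gives $0\le e_k\le V^k\rho$, so the last two identities also hold on $\{\rho=0\}$. ∎
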